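\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\G{\Gamma}
\def\wh{\widehat}
\def\tu{\tilde u}
\def\C{\mathcal C}
\def\D{\mathsf D}
\def\E{\mathsf E}
\def\Fix{\mathrm{Fix}}
\def\Ftop{\mathrm{Fix}_{\mathrm{top}}}
\def\GL{\mathrm{GL}}
\def\EL{\mathrm{EL}}
\def\Mat{\mathrm{Mat}}
\def\code{\operatorname{code}}
\def\dec{\operatorname{dec}}

\begin{document}

\title[Grothendieck pairs and fixed points]{Grothendieck pairs and fixed points\\ in all finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely presented, residually finite groups $M\hookrightarrow P\hookrightarrow\G$ such that the inclusions induce isomorphisms of profinite completions and $P$ acts on a tree without fixing a point, whereas $M$ and $\G$ fix a point in every action by homeomorphisms on a finite-dimensional contractible metrisable space. This covers all isometric actions, semisimple or not, on CAT$(0)$ spaces of every finite dimension. The groups $M$ and $\G$ also have property (T), and their subgroups of finite index have the same fixed-point properties.
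\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a group say little about where it must have fixed points. They do not detect property (T), by work of Aka \cite{aka}, nor Serre's property FA, by work of Cheetham-West, Lubotzky, Reid and Spitler \cite{CLRS}. Bridson \cite{Br} showed that fixed-point properties can be both lost and gained along \emph{Grothendieck pairs}, i.e.~inclusions of finitely generated, residually finite groups that induce isomorphisms of profinite completions. For each $d$ he constructed two consecutive pairs $M\hookrightarrow P\hookrightarrow\G$ in which $P$ splits as an amalgam while $M$ and $\G$ have property $\Fix_d$: their semisimple actions on complete CAT$(0)$ spaces of dimension at most $d$ have fixed points. More recently, Fournier-Facio \cite{FF} found a pair of finitely generated groups in which the larger group fails to have FA and the smaller fixes a point in every finite-dimensional CAT$(0)$ cube complex.

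Bridson's groups necessarily depend on $d$, because $M$ and $\G$ have subgroups of finite index that act on trees without fixed points. Our purpose is to give a single triple that works in all dimensions. We also dispense with semisimplicity, and indeed with curvature and isometries, and we arrange for all three groups to be finitely presented.

Say that a group has \emph{property $\Ftop$} if each of its actions by homeomorphisms on a contractible metrisable space of finite dimension has a global fixed point. (Dimension always means covering dimension.) This implies $\Fix_d$ for every $d$.

\begin{thmA}\label{t:main}
There is a triple of residually finite groups $M\overset{i}\hookrightarrow P\overset{j}\hookrightarrow\G$ with the following properties:
\begin{enumerate}
\item $\wh i:\wh M\to\wh P$ and $\wh j:\wh P\to\wh\G$ are isomorphisms;
\item $M$, $P$ and $\G$ are all finitely presented;
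\item $M$, $\G$ and all of their subgroups of finite index have property $\Ftop$ and property {\rm(T)};
\item $P$ and all of its subgroups of finite index are non-trivial amalgamated free products.
\end{enumerate}
\end{thmA}

One feature of \cite{Br} is not recovered: there $\G$ is of type $\mathrm F_\infty$, and here we prove only that it is finitely presented. We return to this in Section \ref{s:last}.

Theorem \ref{t:main} is a special case of the following result, which shows that the two kinds of behaviour can alternate infinitely often.

\begin{thmA}\label{t:chain}
There is a chain of finitely presented, residually finite groups $M_0>M_1>M_2>\cdots$ such that:
\begin{enumerate}
\item every subgroup of finite index in each $M_n$ has $\Ftop$ and {\rm(T)};
\item for each $n\ge1$ and each finitely presented group $Q$ with $\wh Q=1$, there is a finitely presented group $P$ with $M_n\lhd P<M_{n-1}$ and $P/M_n\cong Q$, and the inclusions induce isomorphisms $\wh{M}_n\cong\wh P\cong\wh{M}_{n-1}$.
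\end{enumerate}
\end{thmA}

We use neither the Rips construction nor fibre products. For a subset $I$ of a ring, let $\EL_3(I)$ be the group generated by the elementary $3\times3$ matrices with off-diagonal entry in $I$. Our pairs come from the following criterion. Its hypothesis, defined in Section \ref{s:alg}, says roughly that a non-zero word of length $L$ knows its own position on a circle much longer than $L$.

\begin{thmA}\label{t:crit}
Let $A=\F_2\oplus A_+$ be a quadratic algebra with long phases and let $z\in1+A_+$. Then $\EL_3(zA_+)$ is finitely presented and residually finite, its subgroups of finite index have $\Ftop$ and {\rm(T)}, and $\EL_3(zA_+)\hookrightarrow\EL_3(A_+)$ is a Grothendieck pair.
\end{thmA}

The point is that $z$ is invertible in every truncation of $A$ but need not be invertible in $A$. Matrices that commute with $z$ then supply the intermediate groups $P$.

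Several ingredients come from elsewhere. Infinite finitely generated groups with $\Ftop$ were constructed in \cite{ABJ}, and we use the same combination of Smith theory and Helly's argument. Graded algebras defined by a hierarchy of self-simulating rules, and the phases of their long words, appear in OpenAI's work on finitely presented periodic groups \cite{O1,O2}. Its predecessors are the fixed-point tilings of \cite{DRS} and the nil semigroup of \cite{IK}. We need phases whose modulus grows faster than the length of the words, so Section \ref{s:input} gives a self-contained construction in the same spirit. Lemma \ref{l:lift} follows the method used by Krsti\'c and McCool \cite{KM} for Steinberg groups, and the subdivision of loops in Theorem \ref{t:fp} is modelled on \cite[\S5.F]{Gr}.

\section{Preliminaries}

We record what is needed about completions, fixed sets and graded algebras. Throughout, $\F=\F_2$ and $[g,h]=ghg^{-1}h^{-1}$.

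\subsection{Profinite completions}

We write $\wh G$ for the inverse limit of the finite quotients of $G$.

\begin{lemma}\label{l:between}
Suppose that $M\lhd P<\G$, that $\wh M\to\wh\G$ is an isomorphism, and that $P/M$ has no non-trivial finite quotient. Then $\wh M\to\wh P$ and $\wh P\to\wh\G$ are isomorphisms.
\end{lemma}

\begin{proof}
The first map is injective because the composite is. It is surjective because $M$ maps onto every finite quotient of $P$.
\end{proof}

\subsection{Fixed points in contractible spaces}

The following argument is taken from \cite{ABJ}.

\begin{proposition}\label{p:helly}
Let $G$ act by homeomorphisms on a contractible metrisable space $Z$ of dimension at most $d$. Suppose that $G$ has a normal subgroup $G_0$ of $2$-power index, generated by a finite set $\Omega$ in which any $d+2$ or fewer elements generate a finite $2$-group. Then $G$ fixes a point of $Z$.
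\end{proposition}

\begin{proof}
Call a space acyclic if its reduced \v Cech cohomology with coefficients in $\F$ vanishes in all degrees $q\ge-1$; such a space is non-empty. By Smith theory \cite[\S III.7]{Bre}, a finite $2$-group acting on a finite-dimensional acyclic metrisable space has acyclic fixed set.

Let $F_1,\dots,F_m$ be the fixed sets of $m$ elements of $\Omega$. We claim that $\bigcap F_i$ is acyclic. For $m\le d+2$ this is Smith theory. For larger $m$, all intersections of fewer of the $F_i$ are acyclic by induction, so Mayer--Vietoris gives $\tilde H^q(\bigcap F_i)\cong\tilde H^{q+m-1}(\bigcup F_i)$. This vanishes because $q+m-1>d$. Thus the fixed set of $G_0$ is acyclic, and we apply Smith theory to the action of $G/G_0$ on it.
\end{proof}

\subsection{Quadratic algebras and phases}\label{s:alg}

A \emph{quadratic algebra} is a graded associative algebra $A=\bigoplus_{n\ge0}A_n$, with $A_0=\F$, defined by finitely many generators of degree $1$ and homogeneous relations of degree $2$. We write $A_{\ge L}=\bigoplus_{n\ge L}A_n$ and $A_+=A_{\ge1}$. The \emph{Segre product} $A\boxtimes A'=\bigoplus_n A_n\otimes A'_n$ of quadratic algebras is quadratic, since the kernel of $A_1^{\otimes n}\otimes (A_1')^{\otimes n}\to A_n\otimes A_n'$ is spanned by tensors with a relator of $A$ or $A'$ in two adjacent positions.

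An \emph{$(L,N)$-phasing} of $A$ is a family of vector space decompositions $A_n=\bigoplus_{\alpha\in\Z/N}A_n^\alpha$, for $n\ge L$, such that
\[
A_n^\alpha A_m\subset A_{n+m}^{\alpha}\quad\text{and}\quad A_mA_n^\alpha\subset A_{n+m}^{\alpha-m}\qquad(n\ge L,\ m\ge0).
\]
It restricts to an $(L',N)$-phasing for each $L'\ge L$. Writing $a^\alpha$ for the components of $a$, we have
\begin{equation}\label{e:phase}
(aa')^\alpha=a^\alpha a'=a\,(a')^{\alpha+m}=a^\alpha(a')^{\alpha+m}
\end{equation}
for $a\in A_m$ and $a'\in A_n$ with $m,n\ge L$. We say that $A$ has \emph{long phases} if, for every $K$ and all sufficiently large $L$, it has an $(L,N)$-phasing with $N\ge KL$.

If $N$ and $N'$ are coprime, then an $(L,N)$-phasing of $A$ and an $(L,N')$-phasing of $A'$ give an $(L,NN')$-phasing of $A\boxtimes A'$, by the Chinese remainder theorem. Taking $N'=1$, we see that if $A$ has long phases then so does $A\boxtimes A'$.

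\section{A self-simulating monoid and input algebras}\label{s:input}

This section is devoted to the following result.

\begin{proposition}\label{p:input}
Every quadratic algebra is a graded subalgebra of a quadratic algebra with long phases.
\end{proposition}

\subsection{The monoid}

By a \emph{machine} we mean a deterministic Turing machine with a read-only input tape and a work tape with cells $0,\dots,2b-1$. Each cell holds a symbol of $\Theta=\{0,1,\text{blank}\}^2$, so there is a data track and a scratch track. The work head starts in cell $b-1$, moves one cell at each step, and can recognise the cells $0,b-1,b,2b-1$.

Fix a machine $\pi$ and an integer $b\ge2$, and write $(b,\pi)$ in binary on the input tape. A \emph{control state} consists of an internal state of $\pi$, a position of the input head, and a step count in $\{0,\dots,b^2\}$.

We form a finite directed graph whose vertices are the integers $i$ with $|i|<2b$. Its edges are called \emph{letters}. For each symbol of $\Theta$ there are the following letters carrying that symbol:
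\begin{itemize}
\item a \emph{plain} letter from $i$ to $i+1$, whenever both are vertices;
\item an \emph{idle} letter from $i$ to $i+1-b$, for $0\le i<b$;
\item a \emph{busy} letter from $i$ to $i+1-2b$, for $0\le i<2b$ and each control state.
\end{itemize}
A busy letter represents the work head in cell $i$. It is \emph{final} if $i=b-1$ and the state is accepting. It is \emph{dead} if it is not final and either the machine has halted, or the step count is $b^2$, or the next step would leave the tape. The other busy letters are \emph{live}.

A \emph{loop} is a path from $0$ to $0$, and a \emph{domain} is a non-empty loop with no intermediate visit to $0$. A domain contains exactly one letter that is not plain. If this letter is idle, the domain has length $b$ and its symbols form a string in $\Theta^b$, its \emph{content}. If it is busy, the domain has length $2b$ and records a configuration of the machine. Every path with no intermediate visit to $0$ extends to a domain, and so has length at most $2b$.

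We define a function $f=f_{b,\pi}$ on two-letter words. Put $f(xx')=0$ if $xx'$ is not a path or contains a dead letter. Otherwise $f(xx')$ is the two-letter path, with the same endpoints as $xx'$, given by the following mutually exclusive rules. Only (iv) alters the symbols.
\begin{enumerate}
\item[(i)] If $x$ is idle and the middle vertex is not $0$, make the first letter plain and the second idle.
\item[(ii)] If both letters are idle, so that the vertices are $b-1,0,1-b$, make the first busy in the initial control state and the second plain.
\item[(iii)] If $x$ is final, make both letters idle.
\item[(iv)] If one letter is live and its next step moves the head towards the other, carry out that step and increase the step count.
\item[(v)] In all other cases $f(xx')=xx'$.
\end{enumerate}
Let $\C$ be the monoid with zero generated by the letters subject to the relations $xx'=f(xx')$. Its non-zero elements have a well-defined length, and all words representing them are paths.

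A letter has a binary description of length $O_\pi(\log b)$. For large $b$, let $\code(x)\in\Theta^b$ consist of the description of $x$ on the data track and blanks elsewhere. For $w\in\Theta^b$, let $\dec(w)$ be the letter whose code has the same data track as $w$, or a fixed default letter if there is none.

\begin{lemma}\label{l:quine}
There is a machine $\pi$ with the following property for all large $b$. Started with any $ww'\in\Theta^b\Theta^b$ on its work tape, it halts in fewer than $b^2$ steps without leaving the tape. It rejects if $f(\dec(w)\dec(w'))=0$. If $f(\dec(w)\dec(w'))=xx'$, it accepts in cell $b-1$ with $\code(x)\code(x')$ on the tape.
\end{lemma}

\begin{proof}
For arbitrary $\pi$, evaluating $f_{b,\pi}$ requires only arithmetic on the descriptions of two letters and look-ups in the string $(b,\pi)$. This takes time polynomial in the length of that string. So there is one machine $\pi_0$ which, given any $(b,\pi)$ on its input tape, clears the scratch track, decodes $w$ and $w'$, evaluates $f_{b,\pi}$ and reports the result in the required form. For fixed $\pi$ it needs $(\log b)^{O(1)}$ scratch cells and $b(\log b)^{O(1)}$ steps. Now take $\pi=\pi_0$.
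\end{proof}

From now on $\pi$ and $b$ are as in the lemma.

\begin{lemma}\label{l:decode}
The monoid $\C$ is infinite. There is a multiplicative map $\D$ from loops to $\C$ such that:
\begin{enumerate}
\item loops that are equal in $\C$ have the same image;
\item if a loop $v$ of length at least $2b$ is non-zero in $\C$, then $\D v$ is non-zero of length $|v|/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send an idle domain with content $w$ to $\dec(w)$. Given a busy domain, apply (iv) for as long as possible; the step count forces this to stop. If we reach a dead letter, the domain is zero in $\C$ and we send it to $0$. Otherwise we reach a final letter, rule (iii) produces two idle domains, and we take the product of their images. Extend $\D$ multiplicatively.

Applying one of (i)--(v) to a loop, in either direction, gives a loop with the same image. For (ii) this follows from Lemma \ref{l:quine} and the relations of $\C$, and for the other rules it is immediate. A loop is zero in $\C$ only if these moves lead to a loop containing a dead letter, and then its image is $0$. This proves (1).

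By (i), idle domains with the same content are equal in $\C$. Let $\E(x)$ be an idle domain with content $\code(x)$, and put $\E(0)=0$. If $v,v'$ are idle domains, then (i)--(iv) and Lemma \ref{l:quine} give $vv'=\E(f(\D v\,\D v'))$ in $\C$. In particular $\E(x)\E(x')=\E(f(xx'))$, so $\E$ defines an endomorphism of $\C$, and $vv'=\E\D(v)\,\E\D(v')$. A non-zero loop $v$ of length at least $2b$ is equal to a product of at least two idle domains, so $v=\E\D v$ in $\C$. This proves (2).

Finally, letters are non-zero, and $\D\E w=w$ for every word $w$. Hence $\E^k(x)$ is non-zero of length $b^k$ for every letter $x$.
\end{proof}

\subsection{Phases}

\begin{lemma}\label{l:phases}
For each $k\ge0$ there is an integer $L_k\le18b^k$ and a function $\varphi_k$, from the non-zero elements of $\C$ of length at least $L_k$ to $\Z/b^k$, such that
\begin{equation}\label{e:sub}
\varphi_k(v)=\varphi_k(uvu')+|u|\quad\text{whenever $uvu'\ne0$ and $|v|\ge L_k$.}
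\end{equation}
\end{lemma}

\begin{proof}
Let $L_0=2$, $\varphi_0=0$ and $L_{k+1}=bL_k+8b$; then $L_k\le18b^k$. Given a non-zero word $w$ of length at least $L_{k+1}$, write $w=uvu'$ with $v$ a loop of length at least $bL_k$, and put
\[
\varphi_{k+1}(w)=b\,\varphi_k(\D v)-|u|\pmod{b^{k+1}}.
\]
Comparing $v$ with the longest loop in $w$ and using \eqref{e:sub} for $\varphi_k$, we see that this does not depend on the choice of $v$.

A relation alters two adjacent letters of $w$ and no vertex except the one between them. Discarding at most $4b$ letters at each end of $w$, we can choose $v$ so that this vertex is not an endpoint of $v$. The relation is then applied inside $u$, $v$ or $u'$, and $\D v$ is unchanged. So $\varphi_{k+1}$ is well defined on $\C$. Property \eqref{e:sub} follows by using the same loop for a word and its subword.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:input}]
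Let $C^{(b)}$ be the quadratic algebra with the same presentation as $\C$. The non-zero elements of $\C$ form a basis, so $C^{(b)}$ is non-zero in every degree. Sorting this basis by the value of $\varphi_k$ gives an $(18b^k,b^k)$-phasing. Thus for every large $L$ there is an $(L,b^k)$-phasing with $b^k>L/(18b)$. The same holds for $b+1$, so $C=C^{(b)}\boxtimes C^{(b+1)}$ has an $(L,N)$-phasing with
\[
N>\frac{L^2}{324\,b(b+1)}.
\]
Hence $C$ has long phases.

Let $c_1,\dots,c_m$ be a basis of $C_1$ and let $F$ be the free algebra on $\tau_1,\dots,\tau_m$. The element $\xi=\sum c_i\otimes\tau_i$ of $C\boxtimes F$ is not nilpotent, because no $C_n$ vanishes. For any quadratic algebra $B$, the algebra $C\boxtimes F\boxtimes B$ has long phases, and $y\mapsto \xi^n\otimes y$ $(y\in B_n)$ embeds $B$ in it.
\end{proof}

\section{Groups of units}\label{s:units}

In this section $A$ is a quadratic algebra with long phases, and $z\in1+A_+$ has degree at most $\delta$, where $\delta\ge1$. We shall prove that the units of $A$ lying in $1+zA_+$ form a finitely presented group.

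For $y,y'\in A_+$ put $u(y)=1+zy$ and $y*y'=yzy'$, so that
\[
u(y)u(y')=u(y+y'+y*y').
\]
The elements $y$ and $zy$ have the same term of lowest degree, so $u$ is injective. If $g=u(y)$ is a unit then $g^{-1}=u(yg^{-1})$. Thus the units of the form $u(y)$ make up a group $U$. Those with $y\in A_{\ge L}$ form the kernel $U_L$ of reduction modulo $A_{\ge L}$. Each $U/U_L$ is a finite $2$-group, and $\bigcap_LU_L=1$.

Put $\|1\|=0$. If $g=u(y)\neq1$ and $g^{-1}=u(y')$, put
\[
\|g\|=\delta+\max(\deg y,\deg y').
\]
Then $\|gh\|\le\|g\|+\|h\|$, so $d(g,h)=\|g^{-1}h\|$ is a left-invariant metric on $U$ with finite balls.

Call an $(L,N)$-phasing \emph{good} if $L>\delta$ and $N\ge10^6L$. Fix $L_0$ so that good phasings exist for all $L\ge L_0$. Until further notice we work with a good $(L,N)$-phasing, where $L\ge L_0$.

\subsection{Finite subgroups}

An \emph{arc} is a pair of integers $(\alpha,\beta)$, taken up to simultaneous translation by $N$, whose \emph{length} $\beta-\alpha$ is at least $L$. Its \emph{support} is the image of $[\alpha,\beta+\delta]$ in $\Z/N$. Put $Y(\alpha,\beta)=A^\alpha_{\beta-\alpha}$, so that $A_{\ge L}$ is the direct sum of the spaces $Y(\alpha,\beta)$.

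Say that $(\alpha,\beta)$ \emph{precedes} $(\alpha',\beta')$ if $0\le\alpha'-\beta\le\delta$ for suitable representatives. In that case
\[
Y(\alpha,\beta)*Y(\alpha',\beta')\subset Y(\alpha,\beta'),
\]
and otherwise the product is zero. Indeed, by \eqref{e:phase}, the term of degree $m$ in $z$ contributes only when $\alpha'\equiv\beta+m$. In particular $y*y'=yy'$ when $\alpha'=\beta$. Since $A$ is generated in degree $1$, it follows that
\begin{equation}\label{e:span}
Y(\alpha,\gamma)*Y(\gamma,\beta)\ \text{ spans }\ Y(\alpha,\beta)\qquad(\alpha+L\le\gamma\le\beta-L).
\end{equation}

For a proper subset $X\subset\Z/N$, let $Y_X$ be the sum of the $Y(\alpha,\beta)$ over the arcs supported in $X$. This is a finite nilpotent ring under $*$, so $T_X=u(Y_X)$ is a finite $2$-subgroup of $U_L$. We have $T_X\cap T_{X'}=T_{X\cap X'}$. Moreover $T_X$ is the direct product of the groups attached to the \emph{runs} of $X$, i.e.~its maximal sets of consecutive residues. If every run has at most $r+1$ points, then every element of $T_X$ has norm at most $r$.

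Among arcs supported in $X$, none precedes itself and no two precede each other. A direct calculation then gives the following relations, in which each of $y,y'$ belongs to a single such arc.
\begin{enumerate}
\item[(R1)] $u(y)u(y')=u(y+y')$ if the arcs are equal.
\item[(R2)] $[u(y),u(y')]=1$ if neither arc precedes the other.
\item[(R3)] $[u(y),u(y')]=u(y*y')$ if the first arc precedes the second.
\end{enumerate}
These relations present $T_X$. To see this, filter the group that they define by the normal subgroups generated by arcs of length at least $n$. The successive quotients are images of the sums $\bigoplus_{\beta-\alpha=n}Y(\alpha,\beta)$ over arcs supported in $X$, so the group has order at most $|Y_X|=|T_X|$. The same filtration shows that it maps onto $T_X$.

Let $\Omega$ be the finite set of all $u(y)$ with $y$ belonging to an arc of length less than $2L$. Its elements have square $1$ and norm less than $3L$, and their supports have fewer than $3L$ points. By \eqref{e:span}, $T_X$ is generated by $\Omega\cap T_X$.

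The next lemma says that the relations among short arcs imply all the others.

\begin{lemma}\label{l:lift}
Let $H$ be a group. Suppose that elements $\tu(y)\in H$ are given for all $y$ belonging to arcs of length at most $10L$, and that they satisfy those relations {\rm(R1)--(R3)} in which only such arcs occur. Then for each proper subset $X\subset\Z/N$ there is a unique homomorphism $\sigma_X:T_X\to H$ extending $u(y)\mapsto\tu(y)$.
\end{lemma}

\begin{proof}
Uniqueness is clear, and by (R2) it is enough to treat a single run. After shifting the indices, the arcs in question are those with $0\le\alpha<\beta\le\ell$. For these, precedence means $0\le\alpha'-\beta\le\delta$ in $\Z$. We induct on $\ell$. For $\ell\le10L$ we use the presentation above, so assume $\ell>10L$.

The inductive hypothesis for $[0,\ell-1]$ and $[1,\ell]$ defines $\tu$ consistently on the \emph{proper} arcs, meaning those other than $(0,\ell)$. Let $H'$ be the subgroup generated by these elements. All relations between two proper arcs hold, except perhaps those between an arc $(0,\beta)$ and an arc $(\alpha,\ell)$.

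\smallskip\noindent
\emph{Step 1: {\rm(R2)} holds for proper arcs.} Suppose that $\alpha-\beta\notin[0,\delta]$. If $\beta>10L$, choose $\gamma\in\{L,2L\}$ with $\alpha-\gamma\notin[0,\delta]$. By \eqref{e:span}, $\tu Y(0,\beta)$ lies in the group generated by $\tu Y(0,\gamma)$ and $\tu Y(\gamma,\beta)$. The latter commutes with $\tu Y(\alpha,\ell)$ by induction. So we may assume that $\beta\le10L$, and symmetrically that $\ell-\alpha\le10L$. The relation then holds by hypothesis.

\smallskip\noindent
\emph{Step 2: if $x\in Y(0,\beta)$, $y\in Y(\alpha,\beta')$ and $w\in Y(\alpha',\ell)$, with each arc preceding the next, then}
\begin{equation}\label{e:slide}
[\tu(x*y),\tu(w)]=[\tu(x),\tu(y*w)].
\end{equation}
Let $a=\tu(x)$, $b=\tu(y)$, $c=\tu(w)$, $p=\tu(x*y)$ and $q=\tu(y*w)$. All have square $1$, and $bab=ap$ and $bcb=qc$. By Step 1, each of $a,q$ commutes with each of $c,p$. Conjugating $ac=ca$ by $b$ gives $apqc=qcap$, that is, $aqpc=qacp$. Hence $[a,q]=[c,p]$. The left side commutes with $c$, so conjugating by $c$ gives $[a,q]=[p,c]$.

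\smallskip\noindent
\emph{Step 3: the arc $(0,\ell)$.} For $v_1,\dots,v_\ell\in A_1$ and $L\le\gamma\le\ell-L$, consider
\[
\kappa(v_1,\dots,v_\ell)=\big[\tu((v_1\cdots v_\gamma)^0),\ \tu((v_{\gamma+1}\cdots v_\ell)^\gamma)\big],
\]
where superscripts denote phase components. By \eqref{e:phase} and \eqref{e:slide}, two values of $\gamma$ that differ by at least $L$ give the same element. As $\ell>10L$, all values of $\gamma$ do.

Given a proper arc $(\alpha,\beta)$, choose $\gamma\in\{L,2L,3L\}$ so that neither $\alpha-\gamma$ nor $\gamma-\beta$ lies in $[0,\delta]$. Step 1 shows that the values of $\kappa$ commute with $\tu Y(\alpha,\beta)$. They are therefore central in $H'$. It follows that each commutator map $Y(0,\gamma)\times Y(\gamma,\ell)\to H'$ is central and bi-additive, so $\kappa$ defines a homomorphism from $A_1^{\otimes\ell}$ to the centre of $H'$. It kills any tensor with a relator of $A$ in positions $i,i+1$, as we see by taking $\gamma\ne i$. So it factors through $A_\ell$.

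Define $\tu$ on $Y(0,\ell)$ to be the restriction of $\kappa$. Then (R1) and (R2) hold for all arcs, and (R3) holds for the pairs $(0,\gamma),(\gamma,\ell)$.

\smallskip\noindent
\emph{Step 4: the remaining cases of {\rm(R3)}.} Suppose that $(0,\beta)$ precedes $(\alpha,\ell)$. One of these arcs has length at least $2L$; say the first, the other case being symmetric. For $x\in Y(0,L)$, $y\in Y(L,\beta)$ and $w\in Y(\alpha,\ell)$, Steps 2 and 3 give
\[
[\tu(x*y),\tu(w)]=[\tu(x),\tu(y*w)]=\tu(x*y*w).
\]
These elements are central in $H'$, so (R3) follows from \eqref{e:span} by additivity.
\end{proof}

\subsection{Generators}

\begin{lemma}\label{l:cut}
Let $g\in U_L$ with $\|g\|\le r$. Let $\Sigma\subset\Z/N$ be non-empty, with complement $\Sigma^c$, and suppose that its closed $2r$-neighbourhood $X$ is a proper subset. Then $g\in T_XT_{\Sigma^c}$.
\end{lemma}

\begin{proof}
Write $g=u(y)$, $g^{-1}=u(y')$ and $y=y_1+y_2$, where $y_1$ is the sum of the components of $y$ supported in $X$. Then
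\[
g^{-1}u(y_1)=g^{-1}(g+zy_2)=u(y_2+y'*y_2).
\]
The support of each component of $y_2+y'*y_2$ has diameter at most $2r$ and contains a point outside $X$, so it misses $\Sigma$. Thus $g^{-1}u(y_1)\in T_{\Sigma^c}$.
\end{proof}

\begin{lemma}\label{l:paths}
Let $g\in U_L$.
\begin{enumerate}
\item If $\|g\|\le r\le N/6$, with $r$ a positive integer, then $g$ is a product of elements of $\Omega$ in which all partial products have norm at most $16r$.
\item There exists $h\in\langle\Omega\rangle$ with $\|h\|\le48L$ and $gh\in U_{2L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Sigma$ so that the gaps between cyclically consecutive points lie between $6r$ and $12r$, and let $X$ be its closed $2r$-neighbourhood. Norms are at most $4r$ in $T_X$ and at most $12r$ in $T_{\Sigma^c}$. Both groups are generated by elements of $\Omega$, so (1) follows from Lemma \ref{l:cut}.

For (2), use these sets with $r=3L$. Every arc of length less than $2L$ is supported in $X$ or in $\Sigma^c$. So if $g=u(y)$, then $y\equiv y_1+y_2$ modulo $A_{\ge2L}$ for some $y_1\in Y_X$ and $y_2\in Y_{\Sigma^c}$. Take $h=u(y_1)u(y_2)$.
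\end{proof}

\begin{proposition}\label{p:gen}
The set $\Omega$ generates $U_L$. For each $j\ge0$, every element of $U_L$ lies within distance $48\cdot2^jL$ of $U_{2^jL}$.
\end{proposition}

\begin{proof}
Choose a good phasing at each scale $2^jL$, with associated set $\Omega_j$, where $\Omega_0=\Omega$. Lemma \ref{l:paths}(1) gives $\Omega_{j+1}\subset\langle\Omega_j\rangle$. Given $g\in U_L$, repeated use of Lemma \ref{l:paths}(2) therefore gives $h\in\langle\Omega\rangle$ with $\|h\|\le48\cdot2^jL$ and $gh\in U_{2^jL}$. For large $j$ we have $\|gh\|\le49\cdot2^jL$, so $gh\in\langle\Omega_j\rangle\subset\langle\Omega\rangle$ by Lemma \ref{l:paths}(1).
\end{proof}

\subsection{Finite presentation}

Let $G=U_{L_0}$. For $\rho>0$, let $G^{(\rho)}$ be the finitely presented group with a generator $\bar g$ for each $g\in G$ of norm at most $\rho$, and a relation $\bar g\bar h=\overline{gh}$ whenever all three symbols are defined. A \emph{path} is a sequence $g_0,\dots,g_n$ in $G$. If its \emph{steps} $s_i=g_{i-1}^{-1}g_i$ have norm at most $\rho$, its \emph{label} is $\bar s_1\cdots\bar s_n\in G^{(\rho)}$. A path of diameter at most $\rho$ has label $\overline{g_0^{-1}g_n}$.

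\begin{lemma}\label{l:loops}
Let $\rho=4000L$. A closed path with steps in $\Omega$ that stays within distance $r=140000L$ of its initial point has trivial label in $G^{(\rho)}$.
\end{lemma}

\begin{proof}
The relations required in Lemma \ref{l:lift} have at most five letters, each of norm at most $11L$. So they hold for $\tu(y)=\overline{u(y)}$, and we obtain homomorphisms $\sigma_X:T_X\to G^{(\rho)}$.

Let $\Sigma=[-3L,3L]$, let $X$ be its closed $2r$-neighbourhood, and let $X'=\{0\}^c$. The set $X$ is proper because $N\ge10^6L$. By uniqueness, $\sigma_X$ and $\sigma_{X'}$ agree on $T_X\cap T_{X'}$. So there is a well-defined function on $T_XT_{X'}$ given by
\[
\sigma(g_1g_2)=\sigma_X(g_1)\,\sigma_{X'}(g_2)\qquad(g_1\in T_X,\ g_2\in T_{X'}).
\]

We claim that $\sigma(gs)=\sigma(g)\bar s$ whenever $g\in U_L$, $\|g\|\le r$ and $s\in\Omega$. By Lemma \ref{l:cut}, $g=g_1g_2$ with $g_1\in T_X$ and $g_2\in T_{\Sigma^c}$. If the support of $s$ misses $0$, then $s\in T_{X'}$ and the claim is clear. Otherwise the support lies in $\Sigma$. Then $s\in T_X$, and (R2) shows that $s$ commutes with $g_2$ and that $\bar s$ commutes with $\sigma_{X'}(g_2)$. Hence $\sigma(gs)=\sigma_X(g_1s)\sigma_{X'}(g_2)=\sigma(g)\bar s$.

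Translate the path to start at $1$. By the claim, its label is $\sigma(1)=1$.
\end{proof}

\begin{theorem}\label{t:fp}
The group $U$ is finitely presented.
\end{theorem}

\begin{proof}
It suffices to treat the subgroup $G$, which has finite index. Let $\Omega_0$ be the generating set given by a good phasing at scale $L_0$. Let $L=2^jL_0$ and $\rho=4000L$, and choose a good phasing at scale $L$, with associated set $\Omega$. We shall show that a word in $\Omega_0$ which is trivial in $G^{(2\rho)}$ is already trivial in $G^{(\rho)}$.

For each $g\in G$, use Proposition \ref{p:gen} to choose $g'\in U_L$ with $d(g,g')\le48L$. Whenever $d(g,h)\le2\rho$, use Lemma \ref{l:paths}(1) to choose a path from $g'$ to $h'$, with steps in $\Omega$, that stays within $16(d(g,h)+96L)$ of $g'$. Let $\theta(g,h)\in G^{(\rho)}$ be the label of the extended path $g,g',\dots,h',h$. These labels have two properties.
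\begin{enumerate}
\item[(a)] If $\{g,h,k\}$ has diameter at most $2\rho$, then $\theta(g,h)\theta(h,k)=\theta(g,k)$. Indeed, the three chosen paths form a closed path within $17\cdot8096L<140000L$ of $g'$, and Lemma \ref{l:loops} applies. In particular $\theta(g,g)=1$.
\item[(b)] If $d(g,h)\le3L$, then $\theta(g,h)=\overline{g^{-1}h}$. Indeed, the extended path has diameter at most $32\cdot99L<\rho$.
\end{enumerate}

The defining relations of $G^{(2\rho)}$, together with $\bar1=1$, present it as a monoid. A positive word in its generators determines a path $1=g_0,\dots,g_n$. By (a), the element $\prod_i\theta(g_{i-1},g_i)$ is unchanged when a defining relation is applied to the word, so it is trivial if the word is trivial in $G^{(2\rho)}$. For a word in $\Omega_0$, (b) says that this element is the value of the word in $G^{(\rho)}$. This proves our assertion.

A word in $\Omega_0$ that is trivial in $G$ is trivial in $G^{(\rho)}$ for all large $\rho$. Descending one scale at a time, we see that it is trivial in $G^{(4000L_0)}$. So $s\mapsto\bar s$ $(s\in\Omega_0)$ defines a section of the natural map $G^{(4000L_0)}\to G$. Thus $G$ is a retract of a finitely presented group, and hence is finitely presented.
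\end{proof}

\section{Finite quotients and fixed points}

We now establish the remaining properties of $U$ and deduce Theorem \ref{t:crit}.

\begin{proposition}\label{p:csp}
Every subgroup of finite index in $U$ contains some $U_L$.
\end{proposition}

\begin{proof}
Let $K\lhd U$ have index $m$. Choose $L\ge\max(L_0,(\delta+1)m)$ and an $(L,N)$-phasing with $N\ge3\cdot10^6L$. Proposition \ref{p:gen} at scale $3L$ shows that $U_{3L}$ is generated by the elements $u(y)$ with $y=(v_1\cdots v_n)^\alpha$, where $v_i\in A_1$ and $3L\le n<6L$. For $\gamma=L+i(\delta+1)$, with $0\le i\le m$, put
\[
a_\gamma=u((v_1\cdots v_\gamma)^\alpha),\qquad b_\gamma=u((v_{\gamma+1}\cdots v_n)^{\alpha+\gamma}).
\]
Then $[a_\gamma,b_\gamma]=u(y)$ by (R3), while $[a_{\gamma'},b_\gamma]=1$ for $\gamma'\ne\gamma$ by (R2). Two of the $m+1$ elements $a_\gamma$ agree modulo $K$, so $u(y)\in K$.
\end{proof}

\begin{proposition}\label{p:fix}
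Every subgroup $K$ of finite index in $U$ has $\Ftop$.
\end{proposition}

\begin{proof}
Given $d$, choose $L\ge L_0$ so large that $U_L<K$ and there is a good $(L,N)$-phasing with $N>3(d+2)L$. The supports of any $d+2$ elements of $\Omega$ lie in a proper subset $X\subset\Z/N$, so these elements lie in the finite $2$-group $T_X$. Since $\Omega$ generates $U_L$ and $K/U_L$ is a finite $2$-group, Proposition \ref{p:helly} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
The algebra $\F\oplus\bigoplus_{n\ge1}\Mat_3(\F)$ is quadratic, with generators $e_{ij}$ and relations $e_{ij}e_{kl}=0$ for $j\ne k$ and $e_{ij}e_{jl}=e_{i1}e_{1l}$. Its Segre product with $A$ is $\F I\oplus\Mat_3(A_+)$, which is therefore quadratic with long phases. We apply the preceding results to this algebra and the element $zI$, using phasings induced from $A$. The resulting group is
\[
U(z)=\GL_3(A)\cap\big(I+z\,\Mat_3(A_+)\big),
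\]
and it contains $M(z):=\EL_3(zA_+)$.

Take $L\ge L_0$ and an $(L,N)$-phasing of $A$ with $N\ge2\cdot10^6L$. By Proposition \ref{p:gen} and \eqref{e:span}, $U_{2L}$ is generated by elements $u(aa'e_{ij})$ with $a\in A_L^\alpha$, $a'\in A_n^{\alpha+L}$ and $L\le n<3L$. For $l\notin\{i,j\}$, relation (R3) gives
\[
u(aa'e_{ij})=[u(ae_{il}),u(a'e_{lj})]\in M(z).
\]
So $M(z)$ contains $U_{2L}$ and has finite index in $U(z)$. It is therefore residually finite and, by Theorem \ref{t:fp}, finitely presented. Its subgroups of finite index have $\Ftop$ by Proposition \ref{p:fix}.

By \eqref{e:span}, the ring $R=\F+zA_+$ is generated by the finitely many elements $zy$ with $y\in A_+$ of degree less than $2L$. Ershov and Jaikin-Zapirain \cite{EJ} proved that $\EL_3(R)$ has property (T) for every finitely generated unital ring $R$. Now $U(z)$ is the kernel of $\GL_3(R)\to\GL_3(\F)$, so $M(z)$ has finite index in $\GL_3(R)$, and hence in $\EL_3(R)$. Thus $M(z)$ and its subgroups of finite index have (T).

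Finally, Proposition \ref{p:csp} identifies $\wh{M(z)}$ with the inverse limit of the images of $M(z)$ in the groups $\GL_3(A/A_{\ge n})$. As $z$ is invertible modulo $A_{\ge n}$, these images coincide with those of $M(1)$. So $\wh{M(z)}\to\wh{M(1)}$ is an isomorphism.
\end{proof}

Since $M(z)$ contains $U_{2L}$ and has the same image as $M(1)$ modulo $A_{\ge2L}$, the proof also shows that
\begin{equation}\label{e:int}
M(z)=U(z)\cap M(1).
\end{equation}

\section{Proof of Theorems \ref{t:main} and \ref{t:chain}}

There is a finitely presented group that contains every finitely presented group \cite{Hig}. It embeds in a finitely presented group $\Lambda$ with no non-trivial finite quotient \cite{Br98}. In particular $\Lambda$ is perfect. Choose a finite symmetric generating set $S\ni1$ so large that the equations $ss'=s''$ holding among elements of $S$ present $\Lambda$. Define a quadratic algebra
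\[
B=\F\langle\, x_s\ (s\in S)\mid x_sx_{s'}=x_{s''}x_1\ \text{ whenever } ss'=s''\,\rangle .
\]
The element $t=x_1$ is central in $B$.

Let $p\in\F[t]$ be irreducible and different from $t$, so that $p(0)=1$. Then $t$ is invertible in $B/pB$, and $s\mapsto x_st^{-1}$ defines a homomorphism $\Lambda\to(B/pB)^\times$. It is injective, because $x_s\mapsto ts$ defines a homomorphism from $B/pB$ to the group algebra of $\Lambda$ over $\F[t]/(p)$. By Whitehead's lemma, $\mathrm{diag}([g,h],1,1)$ is a product of elementary matrices for any units $g,h$ of a ring. As $\Lambda$ is perfect, we obtain an embedding
\begin{equation}\label{e:embed}
\Lambda\hookrightarrow\EL_3(B/pB).
\end{equation}

Use Proposition \ref{p:input} to embed $B$ in a quadratic algebra $A$ with long phases. For $z\in1+B_+$ we have
\begin{equation}\label{e:pure}
zA\cap B=zB,
\end{equation}
since if $za\in B$ then the homogeneous components of $a$ lie in $B$, by induction on degree.

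Let $p_1,p_2,\dots$ be distinct irreducible polynomials other than $t$. Put $z_0=1$, $z_n=p_1\cdots p_n$ and
\[
M_n=\EL_3(z_nA_+).
\]
These groups form a descending chain. By Theorem \ref{t:crit} they are finitely presented and residually finite, they satisfy Theorem \ref{t:chain}(1), and each map $\wh{M}_n\to\wh{M}_{n-1}$ is an isomorphism.

Fix $n\ge1$ and consider $H=\EL_3(z_{n-1}B_+)<M_{n-1}$. Its elements commute with $z_nI$, so $H$ normalises $U(z_n)$. By \eqref{e:int} it also normalises $M_n$. By \eqref{e:int} and \eqref{e:pure}, $H\cap M_n$ consists of the elements of $H$ that are congruent to $I$ modulo $z_nB$. Since $z_{n-1}$ and $p_n$ are coprime, this is the kernel of $H\to\GL_3(B/p_nB)$. The image of that map is $\EL_3(B/p_nB)$, because $z_{n-1}t$ is invertible modulo $p_n$. Therefore
\[
HM_n/M_n\cong\EL_3(B/p_nB).
\]

By \eqref{e:embed}, this quotient contains a copy of any given finitely presented group $Q$. Let $P<M_{n-1}$ be its preimage. Then $P$ is finitely presented, since $M_n$ and $P/M_n\cong Q$ are. If $\wh Q=1$, Lemma \ref{l:between} gives $\wh{M}_n\cong\wh P\cong\wh{M}_{n-1}$. This proves Theorem \ref{t:chain}.

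For Theorem \ref{t:main}, take $M=M_1$, $\G=M_0$ and $Q=\Lambda*\Lambda$. As $Q$ has no proper subgroup of finite index, every subgroup of finite index in $P$ maps onto $Q$. Each such subgroup therefore splits as a non-trivial amalgamated free product. \qed

\section{Higher finiteness properties}\label{s:last}

No group in the role of $M$ or $\G$ in Theorem \ref{t:main} can be virtually of type $\mathrm F$, for a subgroup of finite index would then act freely on a contractible, locally finite complex of finite dimension. We do not know whether the three groups can be chosen of type $\mathrm F_\infty$.

If one is content with a fixed dimension $d$, then type $\mathrm F_\infty$ for $\G$ can be kept while semisimplicity is dropped, by a small change to \cite{Br}. The outer groups there are regular wreath products $K\wr B$, with $K$ finitely generated and perfect and $B$ finite. Replace $B$ by $\mathrm{Sym}(2d+2)$ acting on $2d+2$ factors. The arguments in \cite{Br} concerning completions, finiteness and the splitting of $P$ are unaffected. Since $K$ is perfect, $K\wr\mathrm{Sym}(2)$ is the normal closure of the transposition, so it is generated by finitely many involutions. The full wreath product contains $d+1$ commuting conjugates of this subgroup. By \cite[Corollary 5.2]{Br}, any $d+1$ commuting conjugates of a group generated by finitely many elliptic isometries of a complete CAT$(0)$ space of dimension at most $d$ have a common fixed point. Here they generate a subgroup of finite index, so the whole group has a bounded orbit and hence a fixed point.

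\end{document}
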